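\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\qE}{\mathbf{E}}
\newcommand{\qP}{\mathbf{P}}
\newcommand{\bP}{\bar P}
\newcommand{\bL}{\bar L}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Local limit theorem for stable-like walks in random environment]
{A sharp local limit theorem for non-reversible stable-like random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

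\begin{abstract}
We study a random walk on $\Zd$ which jumps from $x$ to $x+h$ at a rate $\omega_x(h)$ comparable to $|h|^{-d-\alpha}$, $\alpha\in(0,2)$. The functions $\omega_x$ are i.i.d.\ and, for $\alpha\ge1$, satisfy a centering condition. Neither reversibility nor weak disorder is assumed. We show that the environment seen from the walk has an invariant density $\rho$ with all positive and negative moments. The transition probability from $x$ to $y$ equals $\rho(y)$ times that of a homogeneous walk, up to a relative error which is $O(t^{-\beta+\eps})$ in every $L^p$, uniformly in $x,y\in\Zd$. Here $\beta=\min\{1,1/\alpha,d/(2\alpha)\}$, and this exponent is optimal for all $d$ and $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, $\alpha\in(0,2)$, $\Lambda\ge1$, and let $\calA=\calA(\Lambda)$ be the set of functions $a$ on $\Zd\setminus\{0\}$ such that
\begin{equation}\label{ell}
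\Lambda^{-1}|h|^{-d-\alpha}\le a(h)\le\Lambda|h|^{-d-\alpha},\qquad h\ne0,
\end{equation}
\begin{equation}\label{cent}
\Big|\sum_{0<|h|\le r}h\,a(h)\Big|\le\Lambda r^{1-\alpha},\qquad r\ge1 .
\end{equation}
Up to the value of $\Lambda$, condition \eqref{cent} is no restriction for $\alpha<1$, and for $\alpha>1$ it says that the mean jump is zero. For $\alpha=1$ it allows a bounded local drift of any size. It holds whenever $a$ is even.

Let $\omega=(\omega_x)_{x\in\Zd}$ be independent, identically distributed random elements of $\calA$. We write $\p$, $\E$ for the law of $\omega$ and its expectation, and $\|\cdot\|_p$ for the norm in $L^p(\p)$. The rates $\omega_x(h)$ at one site $x$ may depend on each other in any way. We consider the continuous time random walk $X_t$ with generator
\begin{equation}\label{gen}
Lu(x)=\sum_{h\ne0}\omega_x(h)\big(u(x+h)-u(x)\big).
\end{equation}
For fixed $\omega$ its law is denoted by $\qP_x$ and its transition probabilities by $P_t(x,y)=\qP_x(X_t=y)$. Put $(S_y\omega)_x=\omega_{x+y}$. The Markov process $S_{X_t}\omega$ is called the environment process. Finally, let
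\begin{equation}\label{beta}
\beta=\min\Big\{1,\frac1\alpha,\frac d{2\alpha}\Big\}.
\end{equation}

We prove the following.

\begin{theorem}\label{main}
(i) The environment process has exactly one invariant probability measure which is absolutely continuous with respect to $\p$. Its density $\rho(0)$ satisfies $\E\rho(0)^p<\infty$ for every $p\in\R$.

(ii) Put $\rho(y)=\rho(0)\circ S_y$, and let $g_t(y-x)$ be the transition probabilities of the homogeneous walk with jump rates $\bar a(h)=\E[\rho(0)\omega_0(h)]$. For any $p\in[1,\infty)$ and $\eps>0$ there is $c=c(d,\alpha,\Lambda,p,\eps)$ such that
\begin{equation}\label{ratio}
\sup_{x,y\in\Zd}\Big\|\frac{P_t(x,y)}{\rho(y)\,g_t(y-x)}-1\Big\|_p\le c\,t^{-\beta+\eps},\qquad t\ge1 .
\end{equation}

(iii) For any $\eps,K>0$, almost surely, for all sufficiently large $t$,
\begin{equation}\label{as1}
\max_{|x|,|y|\le t^K}\Big|\frac{P_t(x,y)}{\rho(y)\,g_t(y-x)}-1\Big|\le t^{-\beta+\eps},
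\end{equation}
\begin{equation}\label{as2}
\sup_{y\in\Zd}\,t^{d/\alpha}\big|P_t(0,y)-\rho(y)g_t(y)\big|\le t^{-\beta+\eps}.
\end{equation}

(iv) For any $d$ and $\alpha$ there are $\Lambda$ and $\p$ for which the left hand side of \eqref{ratio}, with $p=1$, is not $O(t^{-\lambda})$ for any $\lambda>\beta$.
\end{theorem}

For $t\ge1$ the function $g_t(x)$ is comparable to $t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$, see Lemma \ref{frozen}. Hence \eqref{as1} contains sharp two-sided estimates of $P_t(x,y)$. It also gives exact asymptotics in the large deviation range $|x-y|\gg t^{1/\alpha}$. If $\omega_x(h)=\kappa_x(h/|h|)|h|^{-d-\alpha}$ with $\kappa_x$ even and continuous, then $\bar a$ has the same form, and the rescaled $g_t$ converges to a symmetric $\alpha$-stable density by the classical local limit theorem.

Whether the environment process has an invariant measure equivalent to $\p$ is a basic question about any random walk in random environment, see \cite{BS,BCR}. In the absence of reversibility there is usually no formula for such a measure. For nearest neighbour balanced walks it was constructed by Lawler \cite{La}, and a quenched local limit theorem is due to Deuschel and Guo \cite{DG}. Algebraic rates of homogenization were obtained in \cite{AS,GPT} and optimal ones in \cite{AL,GT}. Armstrong, Fehrman and Lin \cite{AFL} proved a local limit theorem with a small algebraic rate for diffusions in non-divergence form. All these results rest on the Aleksandrov--Bakelman--Pucci (ABP) estimate.

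We know of no such estimate for the whole class \eqref{ell}, and much less has been proved for long jumps. Guillen and Schwab \cite{GS} found an ABP estimate for kernels on $\R^d$ of the form $\langle A(x)h,h\rangle|h|^{-d-\alpha-2}$. For these kernels, in ergodic media, Schwab \cite{Sc} proved homogenization, and Klimsiak, Komorowski and Marino \cite{KKM} obtained an invariant density and a quenched invariance principle. The walk \eqref{gen} was studied by Chen, Chen, Kumagai and Wang \cite{CCKW1}. They proved a quenched invariance principle, allowing degenerate rates, when the rates of different jumps from one site are independent as well. In that case the limit is governed by the plain average $\E\,\omega_0$, which is false in our generality. The results of \cite{Sc,KKM,CCKW1} are qualitative and do not describe $P_t(x,y)$ pointwise. For reversible stable-like models, local limit theorems and rates of homogenization can be found in \cite{CKW,CCKW2,KNW}. To our knowledge, Theorem \ref{main} is the first local limit theorem for the non-reversible model \eqref{gen}. We do not determine whether the factor $t^\eps$ can be removed.

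Our proof is a large time version of Levi's method of freezing coefficients. For bounded times and H\"older continuous coefficients this method was carried out for stable-like operators by Chen and Zhang \cite{CZ}, and we use lattice forms of their estimates of convolutions and of frozen kernels. At large times the difference between the true and the frozen generator is not small. It becomes small only after averaging along the path. From \cite{AFL} we take the idea of constructing $\rho(y)$ as the limit of $\sum_xP_t(x,y)$ by an iteration over time scales. The passage from a small rate to large scale regularity, and from there to optimal rates by concentration, follows the pattern of \cite{AvL,GO,AL,GT}. The steps specific to the present problem are the averaging argument which replaces the ABP estimate, the iteration in Lemma \ref{reg}, and the treatment of the systematic error in Theorem \ref{optimal}.

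Section 2 contains notation and deterministic estimates. In Section 3 we show that time averages along the walk converge at some algebraic rate. In Section 4 we construct $\rho$, obtain the local limit theorem with a small exponent, and prove part (i). Section 5 raises the exponent to $\beta$, which gives (ii) and (iii). The examples for (iv) are in Section 6.

\section{Preliminaries}

Constants $c$ are positive, may change from line to line, and depend only on $d,\alpha,\Lambda$, and on $p,\eps$ when these are present. We write $f\approx g$ if $c^{-1}g\le f\le cg$. For $t\ge0$ and $x\in\R^d$ put
$$
\br t=1+t,\qquad \ell_t=\br t^{1/\alpha},\qquad q_t(x)=\br t\,(\ell_t^2+|x|^2)^{-(d+\alpha)/2},\qquad\theta=1\wedge\frac1\alpha .
$$
Then $\sum_{x\in\Zd}q_t(x)\approx1$, $|\nabla^kq_t|\le c\ell_t^{-k}q_t$ for $k=1,2$, and $|\partial_tq_t|\le c\br t^{-1}q_t$. Moreover $q_t(x+h)\approx q_t(x)$ for $|h|\le c\ell_t$, and
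\begin{equation}\label{qcomp}
\frac{\br s}{\br t}\,q_t\le q_s\le\Big(\frac{\br t}{\br s}\Big)^{d/\alpha}q_t\quad(s\le t),
\qquad |h|^{-d-\alpha}\approx\frac{q_t(h)}{\br t}\quad(|h|\ge\ell_t).
\end{equation}

A kernel is a function on $\Zd\times\Zd$. Kernels are multiplied as matrices, while inequalities and absolute values are understood entrywise. A function on $\Zd$ which appears in a product of kernels acts as a diagonal matrix. We put $Q_t(x,y)=q_t(y-x)$.

For $a\in\calA$ let $L^a$ be the generator \eqref{gen} with all $\omega_x$ frozen at the value $a$, and put
$$
Du(x)=\sup_{a\in\calA}|L^au(x)| .
$$
On kernels $D$ acts in the first variable. It is subadditive, and
\begin{equation}\label{Drules}
|LK|\le DK\le cQ_0|K|,\qquad D(KK')\le(DK)|K'| .
\end{equation}
By \eqref{ell}, \eqref{cent} and Taylor's formula, for $a\in\calA$ and $r>0$ we have $\sum_{|h|>r}a(h)\le cr^{-\alpha}$ and
\begin{equation}\label{taylor}
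\Big|\sum_{0<|h|\le r}a(h)\big(\varphi(x+h)-\varphi(x)\big)\Big|\le cr^{1-\alpha}|\nabla\varphi(x)|+cr^{2-\alpha}\sup_{|z-x|\le r}|\nabla^2\varphi(z)| .
\end{equation}

Let $Y$ be random variables and $b\ge0$ numbers, both depending on $t$ and possibly on other parameters. We write
$$
Y\prec b\quad\text{if}\quad\|Y\|_p\le c(p,\eps)\br t^{\eps}\,b\quad\text{for all }p<\infty,\ \eps>0,
$$
uniformly in all the parameters. This is a moment version of a notation common in random matrix theory. We use it also for deterministic $Y$, and entrywise for kernels. An estimate obtained at a time $s\le ct$ may be used at time $t$. By the inequalities of Minkowski and H\"older, such estimates may be summed, integrated, and multiplied a bounded number of times. No independence is needed for this.

The first inequality below is a variant of the 3P inequality of \cite{BJ}; compare also the convolution estimates in \cite{CZ}.

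\begin{lemma}\label{conv}
For $0\le s\le t$ we have
\begin{gather}
q_s(x)q_t(y)\le c\,q_t(x+y)\Big(q_s(x)+\frac{\br s}{\br t}q_t(y)\Big),\label{3P}\\
Q_sQ_t=Q_tQ_s\le cQ_t\approx Q_{s+t},\label{conv1}\\
\sum_hq_s(h)\Big(1\wedge\frac{|h|}{\ell_t}\Big)\big(q_t(x)+q_t(x+h)\big)\prec\Big(\frac{\br s}{\br t}\Big)^{\theta}q_t(x).\label{conv2}
\end{gather}
\end{lemma}

\begin{proof}
If $2|x|\le\ell_t+|x+y|$, then $q_t(y)\le cq_t(x+y)$. Otherwise $q_s(x)\le\br s|x|^{-d-\alpha}\le c\br s\br t^{-1}q_t(x+y)$. This gives \eqref{3P}, and \eqref{conv1} follows by summation. For $0<b<1\wedge\alpha$ we have $\sum_hq_s(h)(|h|/\ell_t)^b\le c(b)(\br s/\br t)^{b/\alpha}$. Taking $b$ close to $1\wedge\alpha$ and using \eqref{3P} we get \eqref{conv2}.
\end{proof}

\begin{lemma}\label{crude}
(i) If $\psi\in C^2(\R^d)$ and $|\nabla^k\psi|\le\ell_t^{-k}q_t(y-\cdot)$ for $k=0,1,2$, then $D\psi\le c\br t^{-1}q_t(y-\cdot)$.

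(ii) There is $N=N(d,\alpha,\Lambda)>0$ such that for every $\omega$ and $0\le s\le3t$
$$
P_sQ_t\le cQ_t,\qquad P_s\le c\br t^NQ_t .
$$
\end{lemma}

\begin{proof}
For (i) use \eqref{taylor} with $r=\ell_t$, and use \eqref{qcomp}, \eqref{conv1} for $|h|>\ell_t$. By (i), for large $N_0$ we have $(\partial_t-L)(\br t^{N_0}Q_t)\ge0$. Hence $\br{s+t-v}^{N_0}P_vQ_{s+t-v}$ is non-increasing in $v\in[0,s]$, and $P_sQ_t\le(\br{s+t}/\br t)^{N_0}Q_{s+t}$ for all $s,t\ge0$. This gives the first bound in (ii). Since $Q_0$ dominates the identity matrix, the case $t=0$ gives $P_s\le\br s^{N_0}Q_s$. The second bound now follows from \eqref{qcomp}, with $N=N_0+d/\alpha$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\br t^{-1}\le b\le1$, and let $A$ be a random kernel such that $|A|\le c\br t^NQ_t$ and $|A|Q_t\le cbQ_t$ for every $\omega$. If $K\prec Q_t$, then $AK\prec bQ_t$. In particular $P_sK\prec Q_t$ for $s\le3t$.
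\end{lemma}

\begin{proof}
By H\"older's inequality,
$$
|AK(x,y)|^p\le\big(|A|Q_t(x,y)\big)^{p-1}\sum_z|A(x,z)|\,Q_t(z,y)\Big|\frac{K(z,y)}{Q_t(z,y)}\Big|^p .
$$
We insert the two bounds on $A$, take expectations and use \eqref{conv1}. This gives $\|AK(x,y)\|_p\le cb\br t^{(N+2)/p}Q_t(x,y)$. The norms increase with $p$, and $p$ is arbitrary.
\end{proof}

Next we estimate the frozen kernels. As in \cite{CZ}, their regularity is obtained by splitting off a smooth part of the jump measure.

\begin{lemma}\label{frozen}
Let $a\in\calA$, and let $g_t(y-x)$ be the transition probabilities of $L^a$. Then $g_t\le cq_t$ for $t\ge0$, and $g_t\approx q_t$ for $t\ge1$. Moreover,
\begin{gather}
g_t(x+h)-g_t(x)\prec\Big(1\wedge\frac{|h|}{\ell_t}\Big)\big(q_t(x)+q_t(x+h)\big),\label{gLip}\\
D[g_t(y-\cdot)]\prec\br t^{-1}q_t(y-\cdot).\label{gD}
\end{gather}
\end{lemma}

\begin{proof}
For $t<1$ everything follows from Lemma \ref{crude}(ii) and \eqref{Drules}. Let $t\ge1$. We have $\sum_ha(h)(1-\cos\xi\cdot h)\ge c|\xi|^\alpha$ on $[-\pi,\pi]^d$, so $g_{t/2}\le c\ell_t^{-d}$ by Fourier inversion. Write $a=a_1+a_2$ with $a_1=a\one_{\{|h|\le\ell_t\}}$, and let $g^1$ correspond to $a_1$. The mass of $a_2$ is at most $c/t$, so $g^1_{t/2}\le cg_{t/2}\le c\ell_t^{-d}$. By \eqref{taylor}, $\sum_xe^{\xi\cdot x}g^1_{t/2}(x)\le c$ for $|\xi|\le1/\ell_t$. Therefore
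$$
g^1_t(x)=g^1_{t/2}*g^1_{t/2}(x)\le c\ell_t^{-d}e^{-|x|/(2\ell_t)}\le cq_t(x).
$$
Since $ta_2\le cq_t$, \eqref{conv1} gives $g_t\le\sum_{k\ge0}g_t^1*(ta_2)^{*k}/k!\le cq_t$.

For $s\le t$ let $\nu=q_s/(2\Lambda\br s)$ on $\Zd$. Its mass is $|\nu|\approx1/\br s$, and $a-\nu\in\calA(2\Lambda)$. If $g'$ corresponds to $a-\nu$, then $g'_t\le cq_t$ by the first part, and
\begin{equation}\label{split}
g_t=e^{-t|\nu|}\sum_{k\ge0}\frac1{k!}\,(t\nu)^{*k}*g'_t .
\end{equation}
Take $s=t$ and keep only the term $k=1$. Half of the mass of $g'_t$ lies in a ball of radius $c\ell_t$ about $0$, so $g_t\ge cq_t*g'_t\ge cq_t$.

Now take $s=t^{1-\eps}$. The term $k=0$ of \eqref{split} is at most $c\exp(-t^\eps/c)q_t$, so it satisfies \eqref{gLip} and \eqref{gD}. The sum of the other terms has the form $G(x)=\sum_zq_s(x-z)m(z)$ with $m\ge0$. This formula defines $G$ on $\R^d$, and $G(x)\le cG(\lfloor x\rfloor)\le cq_t(x)$. Hence $|\nabla^kG|\le c\ell_s^{-k}G\le ct^{2\eps/\alpha}\ell_t^{-k}q_t$ for $k\le2$. It remains to apply the mean value theorem and Lemma \ref{crude}(i).
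\end{proof}

Let $B(x,r)=\{z\in\Zd:|z-x|_\infty<r\}$, and let $\tau_B$ be the exit time of $X$ from $B$. The estimates in the next lemma are of a standard type, see \cite{BL}, and \cite{LW} for related couplings. We include a proof for our class of rates.

\begin{lemma}\label{apriori}
There is $\gamma=\gamma(d,\alpha,\Lambda)\in(0,\alpha/2]$ such that for every $\omega$, all $x,x',z\in\Zd$, $t\ge0$ and $1\le r\le R$,
\begin{gather}
\qE_x\tau_{B(x,R)}\approx R^\alpha,\qquad\qP_x(\tau_{B(x,R)}\le t)\le ctR^{-\alpha},\label{exit}\\
\qE_x\int_0^{\tau_{B(x,R)}}\one_{B(z,r)}(X_s)\,ds\le c(r/R)^\gamma R^\alpha,\label{occ}\\
\sum_y|P_t(x,y)-P_t(x',y)|\le c\big(|x-x'|/\ell_t\big)^\gamma.\label{TV}
\end{gather}
\end{lemma}

\begin{proof}
Jumps with $|h|_\infty\ge2R$ occur at rate at least $cR^{-\alpha}$, so $\qE_x\tau_{B(x,R)}\le cR^\alpha$. Dynkin's formula for a cut-off function on scale $R$, together with \eqref{taylor}, gives the second bound in \eqref{exit}. That bound implies $\qE_x\tau_{B(x,R)}\ge cR^\alpha$.

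For \eqref{occ} we may assume that the two balls intersect. Put $\varrho(y)=(r^2+|y-z|^2)^{1/2}$ and $\varphi=\varrho^b$, where $b\in[\alpha/2,\alpha)$. We use \eqref{taylor} for $|h|\le\varrho(y)/2$, the bound $\varphi(y+h)\ge(|h|/2)^b$ for $|h|>2\varrho(y)$, and $\varphi\ge0$ for the remaining $h$. This gives
$$
L\varphi\ge\Big(\frac{c_1}{\alpha-b}-c_2\Big)\varrho^{b-\alpha},
$$
with $c_1,c_2$ independent of $b$. We fix $b$ so close to $\alpha$ that $L\varphi\ge\varrho^{b-\alpha}\ge cr^{b-\alpha}\one_{B(z,r)}$. For $\tau=\tau_{B(x,R)}$ we have
$$
\qE_x\varphi(X_\tau)\le cR^b+c\,\qE_x\tau\sum_{|h|>R}|h|^{b-d-\alpha}\le cR^b .
$$
Dynkin's formula yields \eqref{occ} for every $\gamma\le\alpha-b$.

For \eqref{TV} we may assume that $t\ge1$ and $0<|x-x'|\le\ell_t$. We couple two copies of the walk. When they are at $x,x'$ with $r=|x-x'|>0$, they jump together to each site $y$ with $2r<|y-x|\le4r$ at rate $\Lambda^{-1}(5r)^{-d-\alpha}$. With the remaining rates they jump separately. After they meet they move together. Let $\Phi(x,x')=|x-x'|^\gamma$ with $\gamma\le\alpha/2$. We use \eqref{taylor} for $|h|\le r/2$, and for $|h|>r/2$ the bound
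$$
|x+h-x'|^\gamma-r^\gamma\le\gamma r^\gamma(3|h|/r)^{\alpha/2}\log(3|h|/r).
$$
It follows that $L\Phi\le c_3\gamma r^{\gamma-\alpha}$ in either variable. A common jump to $y$ changes $\Phi$ by $-r^\gamma$, and it replaces two separate jumps, neither of which decreases $\Phi$. So the generator of the pair applied to $\Phi$ is at most $(2c_3\gamma-c_4)r^{\gamma-\alpha}$, with $c_3,c_4$ independent of $\gamma$. Fix $\gamma\le\alpha-b$ with $4c_3\gamma\le c_4$. Let $\sigma$ be the first time at which the distance is $0$ or exceeds $\ell_t$. By optional stopping, the second alternative has probability at most $(|x-x'|/\ell_t)^\gamma$, and the mean of $\sigma$ is at most $c|x-x'|^\gamma\ell_t^{\alpha-\gamma}$. Hence the walks have not met by time $t$ with probability at most $c(|x-x'|/\ell_t)^\gamma$.
\end{proof}

We shall use two classical inequalities, valid for $p\ge2$. If $Y_i\ge0$ are independent, then \cite{Ro}
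\begin{equation}\label{rosenthal}
\E\Big(\sum_iY_i\Big)^p\le c\Big(\sum_i\E Y_i\Big)^p+c\sum_i\E Y_i^p .
\end{equation}
If $Z$ is a bounded function of $\omega$, and $Z^z$ is obtained by replacing $\omega_z$ with an independent copy, then
\begin{equation}\label{ES}
\|Z-\E Z\|_p\le c\Big(\sum_z\|Z^z-Z\|_p^2\Big)^{1/2}.
\end{equation}
Indeed, if the sites are revealed one by one, the martingale differences of $Z$ are conditional expectations of $Z-Z^z$. So \eqref{ES} follows from Burkholder's square function inequality \cite{Bu} and Minkowski's inequality.

\section{Averages along the walk}

This section is devoted to the following result.

\begin{proposition}\label{ergodic}
There are $\delta_0=\delta_0(d,\alpha,\Lambda)\in(0,1)$ and a probability measure $\pi$ on $\calA$ such that, uniformly in $t\ge1$, $x\in\Zd$ and Borel $f:\calA\to[-1,1]$,
$$
\frac1t\int_0^t\qE_xf(\omega_{X_s})\,ds-\pi(f)\prec t^{-\delta_0}.
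$$
\end{proposition}

We cut the path into pieces in such a way that the average of $f$ on one scale is a convex combination of its averages on any smaller scale. We then show that the interval which essentially contains these averages shrinks geometrically. For local operators, contraction over scales is the basis of \cite{CS,AS}, where it is derived from the ABP estimate.

We define stopping times $\sigma_n$ recursively. Let $\sigma_0$ be the time of the first jump. Given $\sigma_n$, let $0=\sigma_n^0<\sigma_n^1<\dots$ be its iterates: $\sigma_n^{j+1}-\sigma_n^j$ is $\sigma_n$ evaluated on the path $X_{\sigma_n^j+\cdot}$. The intervals $[\sigma_n^j,\sigma_n^{j+1})$ will be called $n$-legs. Let $\sigma_{n+1}$ be the first of the times $\sigma_n^j$ at which $X_{\sigma_n^j}\notin B(X_0,2^{n+1})$. By induction, $[0,\sigma_{n+k})$ is a union of $n$-legs, and
\begin{equation}\label{legs}
\tau_{B(X_0,2^n)}\le\sigma_n\le\tau_{B(X_0,2^{n+1})}.
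\end{equation}
Fix $f$ and put
$$
T_n(x)=\qE_x\sigma_n\approx2^{n\alpha},\qquad f_n(x)=\frac1{T_n(x)}\,\qE_x\int_0^{\sigma_n}f(\omega_{X_s})\,ds .
$$
The field $f_n$ is stationary, $|f_n|\le1$, and $f_n(x)$ depends only on $\omega$ in $B(x,2^{n+1})$. By the strong Markov property, for $k\ge1$,
\begin{equation}\label{convex}
f_{n+k}(x)=\sum_zw(x,z)f_n(z),\qquad
w(x,z)=\frac{T_n(z)}{T_{n+k}(x)}\,\qE_x\#\{j:\sigma_n^j<\sigma_{n+k},\ X_{\sigma_n^j}=z\}.
\end{equation}
Here $w(x,\cdot)$ is a random probability measure on $B(x,2^{n+k+1})$. Let $C_n=[0,2^n)^d\cap\Zd$. The translates of $C_n$ by elements of $2^n\Zd$ will be called $n$-blocks.

\begin{lemma}\label{weights}
(i) For every $n$-block $C$ we have $w(x,C)\le c2^{-\gamma k}$.

(ii) If $k\ge6$, $x\in C_{n+k}$, $G\subset C_{n+k}$ and $|G|\ge|C_{n+k}|/4$, then $w(x,G)\ge c2^{-\alpha k}$.
\end{lemma}

\begin{proof}
By \eqref{legs}, during an $n$-leg which starts in $C$ the walk stays in a fixed ball of radius $3\cdot2^n$. So (i) follows from \eqref{occ} with $R=2^{n+k+1}$.

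By \eqref{legs}, a jump with $|h|_\infty\ge2^{n+2}$ always starts a new $n$-leg. At most $2^{(n+3)d}\le|C_{n+k}|/8$ sites are closer than this to a given site. Therefore, as long as the walk is in $B(x,2^{n+k})\supset G$, it makes such jumps into $G$ at rate at least $c2^{-(n+k)\alpha}$. By \eqref{exit}, the expected number of $n$-legs which start in $G$ before $\tau_{B(x,2^{n+k})}\le\sigma_{n+k}$ is at least $c$. This gives (ii).
\end{proof}

Put $p_0=2d/\gamma$. For a compact interval $I$ let $I^u$ be its closed $u$-neighbourhood, and let
$$
U_n(I)=\Big\|\max_{z\in C_n}\dist(f_n(z),I)\Big\|_{p_0}.
$$
For $x\in C_{n+k}$ the measures $w(x,\cdot)$ are carried by a fixed family of $(5\cdot2^k)^d$ $n$-blocks $C$. Put $\xi_C=\max_{z\in C}\dist(f_n(z),I)$. These variables have the same law, and they split into $5^d$ families of independent variables. By \eqref{convex} and convexity of the distance to $I$,
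\begin{equation}\label{Ucrude}
U_{n+k}(I)\le\big\|\max_C\xi_C\big\|_{p_0}\le(5\cdot2^k)^{d/p_0}U_n(I).
\end{equation}

\begin{lemma}\label{clean}
There are $k_1\ge1$ and $A\ge1$, depending only on $d,\alpha,\Lambda$, such that $U_n(I)\le b$ implies $U_{n+jk_1}(I^{Ab})\le2^{-j}b$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We may assume that $b>0$. Let $u=2^{kd/p_0}b=2^{\gamma k/2}b$. By \eqref{convex} and Lemma \ref{weights}(i),
\begin{equation}\label{excess}
\max_{x\in C_{n+k}}\dist(f_{n+k}(x),I^u)\le c2^{-\gamma k}\sum_C(\xi_C-u)_+ .
\end{equation}
We have $\E(\xi_C-u)_+\le b^{p_0}u^{1-p_0}=2^{-kd}u$ and $\E(\xi_C-u)_+^{p_0}\le2^{-kd}u^{p_0}$. By \eqref{rosenthal}, the sum in \eqref{excess} has $L^{p_0}$ norm at most $cu$. Hence $U_{n+k}(I^u)\le c2^{-\gamma k/2}b\le b/2$ for a suitable $k=k_1$. Iteration gives the claim with $A=2^{1+\gamma k_1/2}$.
\end{proof}

\begin{lemma}\label{shrink}
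There are $k_2\ge1$ and $\kappa,\eps_0\in(0,1)$, depending only on $d,\alpha,\Lambda$, with the following property. If $U_n(I)\le\eps_0|I|$, then there is a compact interval $J$ which meets $I$ and satisfies $|J|=(1-\kappa/2)|I|$ and $U_{n+k_2}(J)\le\eps_0|J|$.
\end{lemma}

\begin{proof}
Let $I=[m,M]$. Replacing $f$ by $-f$ and $I$ by $-I$ if necessary, we may assume that $\p(f_n(0)\le M-|I|/2)\ge1/2$. Let $k\ge6$ and $G=\{z\in C_{n+k}:f_n(z)\le M-|I|/2\}$. The variable $|G|/|C_{n+k}|$ has mean at least $1/2$ and, by the finite range of dependence of $f_n$, variance at most $c2^{-kd}$. So the event $\Omega_0=\{|G|<|C_{n+k}|/4\}$ has probability at most $c2^{-kd}$. We fix $k=k(d,\alpha,\Lambda)$ so large that $\p(\Omega_0)^{1/p_0}\le1/(8A)$.

By Lemma \ref{weights}(ii) there is $\kappa\in(0,1/2]$ such that $w(x,G)\ge2\kappa$ for all $x\in C_{n+k}$, outside $\Omega_0$. Put $I'=[m,M-\kappa|I|]$. By \eqref{convex},
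$$
\max_{x\in C_{n+k}}\dist(f_{n+k}(x),I')\le\max_C\xi_C+\kappa|I|\one_{\Omega_0}.
$$
Define $\eps_0$ by $(5\cdot2^k)^{d/p_0}\eps_0=\kappa/(8A)$. Then \eqref{Ucrude} gives $U_{n+k}(I')\le\kappa|I|/(4A)$. Let $J$ be the $\kappa|I|/4$-neighbourhood of $I'$, so that $|J|=(1-\kappa/2)|I|$. By Lemma \ref{clean}, $U_{n+k+jk_1}(J)\le2^{-j}|I|$. It remains to fix $j$ with $2^{-j}\le\eps_0/2$ and put $k_2=k+jk_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ergodic}]
We start from $U_0([-1,1])=0$ and apply Lemma \ref{shrink} repeatedly. The intervals converge geometrically to a number $\bar f\in[-1,1]$. Using \eqref{Ucrude} for the intermediate levels, we find $\delta_1=\delta_1(d,\alpha,\Lambda)\in(0,1)$ such that $U_n(\{\bar f\})\le c2^{-\delta_1n}$ for all $n$.

Next we pass to all moments. Write a given large level as $n+k$, where $k=\lfloor\delta_1(n+k)/(4d)\rfloor$. Then $kd\le\delta_1n/2$. We apply \eqref{excess}, which holds for every $u>0$, with $I=\{\bar f\}$ and $u=2^{-\delta_1n/2}$. Here $\xi_C\le2$ and $\p(\xi_C>u)\le cu\le c2^{-kd}$. By \eqref{rosenthal}, the sum in \eqref{excess} is bounded in every $L^p$. So $\|f_{n+k}(0)-\bar f\|_p\le u+c2^{-\gamma k}$. Thus there is $\delta_2>0$, independent of $p$, such that
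\begin{equation}\label{allp}
\|f_n(0)-\bar f\|_p\le c2^{-\delta_2n},\qquad n\ge0,\ p<\infty .
\end{equation}

Now let $t\ge1$, $R=t^{2/\alpha}$, and choose $n$ with $2^{n\alpha}\approx t^{1/2}$. Let $\sigma$ be the first of the times $\sigma_n^j$ such that $\sigma_n^j\ge t$ or $X_{\sigma_n^j}\notin B(0,R)$. The $n$-leg which contains $t$ ends no later than the first exit from $B(X_t,2^{n+2})$ after $t$. So \eqref{exit} gives
$$
\qE_0|\sigma-t|\le t\,\qP_0(\tau_{B(0,R)}\le t)+c2^{n\alpha}\le ct^{1/2}.
$$
Summing over the legs, as in \eqref{convex}, we get
$$
\Big|\qE_0\int_0^\sigma\big(f(\omega_{X_s})-\bar f\big)\,ds\Big|\le\qE_0\sigma\,\max_{z\in B(0,R)}|f_n(z)-\bar f| .
$$
By \eqref{allp} the maximum has $L^p$ norm at most $cR^{d/p}t^{-\delta_2/(2\alpha)}$ for every $p$. This and stationarity give the required estimate, with $\bar f$ in place of $\pi(f)$ and $\delta_0=\frac12\min\{1,\delta_2/\alpha\}$. The estimate is uniform in $f$. Hence the probability measures
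\begin{equation}\label{pit}
\pi_t(f)=\frac1t\int_0^t\E\,\qE_0f(\omega_{X_s})\,ds
\end{equation}
converge in total variation to a probability measure $\pi$, and $\bar f=\pi(f)$.
\end{proof}

\section{The invariant density}

In this section we compare $P_t$ with the kernel frozen at $\bar a=\int a\,\pi(da)\in\calA$. It will follow from Proposition \ref{first} that this $\bar a$ is the one in Theorem \ref{main}. We first compare the two semigroups on smooth functions, then on functions smoothed by $P_{t/2}$, and finally we add up the errors over dyadic times.

Put $\bL=L^{\bar a}$, and let $\bP_t(x,y)=g_t(y-x)$ be the corresponding transition probabilities. Define
$$
F_t^{z,y}(a)=(L^a-\bL)\bP_t(z,y),\qquad V_t(z,y)=(L-\bL)\bP_t(z,y)=F_t^{z,y}(\omega_z).
$$
The functions $F_t^{z,y}$ on $\calA$ are deterministic, and $\pi(F_t^{z,y})=0$. Duhamel's formula reads
\begin{equation}\label{duhamel}
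(P_s-\bP_s)\bP_r=\int_0^sP_vV_{s+r-v}\,dv .
\end{equation}
Convolutions commute, so $L^a\bP_t=\bP_{t/2}(L^a\bP_{t/2})$ and $\partial_tL^a\bP_t=(\bL\bP_{t/2})(L^a\bP_{t/2})$. Therefore Lemmas \ref{conv} and \ref{frozen} give, uniformly on $\calA$,
\begin{gather}
F_t^{z,y}\prec\br t^{-1}Q_t(z,y),\qquad\partial_tF_t^{z,y}\prec\br t^{-2}Q_t(z,y),\label{F1}\\
F_t^{z',y}-F_t^{z,y}\prec\br t^{-1}\Big(1\wedge\frac{|z-z'|}{\ell_t}\Big)\big(Q_t(z,y)+Q_t(z',y)\big).\label{F2}
\end{gather}

\begin{lemma}\label{smooth}
There is $\eta=\eta(d,\alpha,\Lambda)\in(0,1/2)$ such that for $t\ge1$, $0\le s\le t$ and $r=t^{1-\eta}$
$$
(P_s-\bP_s)\bP_r\prec t^{-\eta}Q_t .
$$
\end{lemma}

\begin{proof}
Put $\zeta=\theta/(4N+4)$, $\eta=\zeta\delta_0/(3+d/\alpha)$, $u=t^\zeta$ and $b=t^{(2+d/\alpha)\eta}$. Then $bu^{-\delta_0}=t^{-\eta}$. By \eqref{qcomp},
\begin{equation}\label{bb}
\sigma^{-1}Q_\sigma+t\sigma^{-2}Q_\sigma\le cb\,t^{-1}Q_t,\qquad r\le\sigma\le2t .
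\end{equation}
For $0\le w\le u$ let $I(w)=\int_0^sP_{v+w}V_{s+r-v}\,dv$. By \eqref{duhamel} we have to estimate $I(0)$. Integration by parts gives
$$
I'(w)=P_{s+w}V_r-P_wV_{s+r}+\int_0^sP_{v+w}\,(\partial_\sigma V_\sigma)\big|_{\sigma=s+r-v}\,dv .
$$
So $I'(w)\prec bt^{-1}Q_t$, by \eqref{F1}, \eqref{bb} and Lemma \ref{transfer}. Let $M=u^{-1}\int_0^uP_w\,dw$. Averaging over $w$ we obtain
\begin{equation}\label{shift}
I(0)-\int_0^sP_vMV_{s+r-v}\,dv\prec b\,\frac ut\,Q_t\le t^{-\eta}Q_t .
\end{equation}

Now we freeze the spatial variable of $F$. For $r\le\sigma\le2t$,
$$
MV_\sigma(z,y)=\sum_{z'}M(z,z')F_\sigma^{z,y}(\omega_{z'})+\sum_{z'}M(z,z')\big(F_\sigma^{z',y}-F_\sigma^{z,y}\big)(\omega_{z'}).
$$
By Proposition \ref{ergodic} and \eqref{F1}, the first sum is $\prec u^{-\delta_0}\sigma^{-1}Q_\sigma(z,y)$. We have $M\le cu^NQ_u$ by Lemma \ref{crude}. So by \eqref{F2} and \eqref{conv2} the second sum is $\prec u^N(u/\sigma)^\theta\sigma^{-1}Q_\sigma(z,y)$. Since $\sigma\ge t^{1/2}$, we have $u^N(u/\sigma)^\theta\le t^{-\theta/4}\le u^{-\delta_0}$. By \eqref{bb} it follows that $MV_\sigma\prec t^{-1-\eta}Q_t$. Lemma \ref{transfer} and \eqref{shift} finish the proof.
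\end{proof}

Put $\delta=\eta\gamma/(2\alpha)$, so that $0<\delta<1/8<\beta$, and let
$$
W_{s,t}=(P_s-\bP_s)P_{t/2},\qquad t\ge1,\quad 0\le s\le t .
$$

\begin{lemma}\label{gain}
If $K$ is a random kernel and $K\prec Q_t$, then $W_{s,t}K\prec t^{-\delta}Q_t$.
\end{lemma}

\begin{proof}
Let $r=t^{1-\eta}$, $v=t^{1-\eta/2}/2$ and $A=P_v-\bP_rP_v$. Then
$$
W_{s,t}K=(P_s-\bP_s)\bP_r\,(P_{t/2}K)+(P_s-\bP_s)A\,(P_{t/2-v}K).
$$
The first term is $\prec t^{-\eta}Q_t$ by Lemmas \ref{transfer} and \ref{smooth}. We have $|A|\le c\br t^NQ_t$. By Lemma \ref{transfer}, applied three times, it is enough to show that $|A|Q_t\le ct^{-\delta}Q_t$ for every $\omega$.

Fix $x,y$. By \eqref{TV},
\begin{equation}\label{rows}
\sum_z|A(x,z)|\le c\sum_hq_r(h)(|h|/\ell_v)^\gamma\le c(\ell_r/\ell_v)^\gamma\le ct^{-\delta}.
\end{equation}
Let $\chi:\R^d\to[0,1]$ be a fixed smooth function with $\chi(0)=0$ and $\chi=1$ outside the unit ball. Put $\varphi=q_t(y-\cdot)$ and $\psi=\varphi\,\chi((\cdot-x)/\ell_t)$. Then $\varphi\le c\varphi(x)+\psi$. By Lemma \ref{crude}(i), $D\psi\le ct^{-1}\varphi$. Part (ii) of that lemma, for $P$ and for $\bP$, now gives
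$$
P_v\psi\le\psi+c\,\frac vt\,\varphi,\qquad\bP_rP_v\psi\le\psi+c\,\frac{r+v}t\,\varphi .
$$
Since $\psi(x)=0$, we get $|A|\psi(x)\le ct^{-\eta/2}\varphi(x)$. Together with \eqref{rows} this yields $|A|\varphi(x)\le ct^{-\delta}\varphi(x)$.
\end{proof}

\begin{lemma}\label{sum}
Let $\lambda\in\R$, and let $K_t$, $t\ge0$, be random kernels such that $K_t\prec Q_t$ for $t\le2$ and
$$
K_{t+s}-\bP_sK_t\prec t^{-\lambda}Q_t,\qquad t\ge1,\quad0\le s\le t .
$$
Then $K_t\prec\br t^{\max\{-\lambda,0\}}Q_t$. If $0<\lambda\le\theta$, then the limit $m(y)=\lim_{t\to\infty}\sum_xK_t(x,y)$ exists in every $L^p$, $m\prec1$, and
$$
K_t-\bP_tm\prec\br t^{-\lambda}Q_t,\qquad t\ge0 .
$$
\end{lemma}

\begin{proof}
Let $t\ge1$, $t_k=2^{-k}t$, and choose $n$ with $t_n\in[1,2)$. Then
\begin{equation}\label{tele}
K_t=\bP_{t-t_n}K_{t_n}+\sum_{k=1}^n\bP_{t-2t_k}Y_k,\qquad Y_k=K_{2t_k}-\bP_{t_k}K_{t_k}\prec t_k^{-\lambda}Q_{t_k}.
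\end{equation}
Since $n\le\log_2t$, the first assertion follows from \eqref{conv1}.

Let $0<\lambda\le\theta$ and $m_t(y)=\sum_xK_t(x,y)$. The columns of $\bP_s$ sum to one, so $m_{t+s}-m_t\prec t^{-\lambda}$ for $s\le t$. Hence $m$ exists, $m\prec1$, and $m_t-m\prec t^{-\lambda}$. The last assertion is now clear for $t\le1$. For $1\le\sigma\le t$ and $(t-2\sigma)_+\le t'\le t$ we have
\begin{equation}\label{collapse}
\sum_z|g_{t'}(z-x)-g_t(y-x)|\,q_\sigma(y-z)\prec(\sigma/t)^\theta q_t(y-x).
\end{equation}
For $\sigma\ge t/4$ this follows from \eqref{conv1}. For $\sigma<t/4$ it follows from \eqref{gLip}, \eqref{conv2} and the bound $g_{t'}-g_t\prec(\sigma/t)q_t$, which is a consequence of \eqref{gD}. We apply \eqref{collapse} to each term of \eqref{tele}. The column sums of $K_{t_n},Y_1,\dots,Y_n$ add up to $m_t$, so
$$
K_t-\bP_tm_t\prec\sum_{k=0}^nt_k^{-\lambda}(t_k/t)^\theta Q_t\prec t^{-\lambda}Q_t .
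$$
It remains to replace $m_t$ by $m$.
\end{proof}

\begin{proposition}\label{first}
We have $P_t\prec Q_t$. The limit $\rho(y)=\lim_{t\to\infty}\sum_xP_t(x,y)$ exists in every $L^p$, and $\rho\prec1$. The kernel
$$
\Gamma_t=P_t-\bP_t\rho
$$
satisfies $\Gamma_t\prec\br t^{-\delta}Q_t$. Moreover $\rho(y)=\rho(0)\circ S_y$, and $\pi(f)=\E[\rho(0)f(\omega_0)]$ for bounded Borel $f$.
\end{proposition}

\begin{proof}
We have the identity
\begin{equation}\label{step}
P_{t+s}-\bP_sP_t=W_{s,t}P_{t/2}.
\end{equation}
Suppose that $P_t\prec\br t^bQ_t$ for some $b\ge0$. By Lemma \ref{crude} this holds for $b=N$. By Lemma \ref{gain} the kernel \eqref{step} is $\prec t^{b-\delta}Q_t$, so Lemma \ref{sum} gives $P_t\prec\br t^{\max\{b-\delta,0\}}Q_t$. After finitely many steps we reach $b=0$. Then the second part of Lemma \ref{sum}, with $\lambda=\delta$, gives $\rho$ and the bound on $\Gamma_t$. The field $\sum_xP_t(x,\cdot)$ commutes with shifts, and so does $\rho$. By stationarity,
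$$
\E\,\qE_0f(\omega_{X_s})=\E\Big[\sum_xP_s(x,0)f(\omega_0)\Big].
$$
In view of \eqref{pit}, this gives the formula for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Taking $f=1$ above we get $\E\rho(0)=1$. We sum the identity $P_{t+s}=P_tP_s$ over the first variable and let $t\to\infty$. By Lemma \ref{crude} we may pass to the limit in $L^1$, which gives $\sum_z\rho(z)P_s(z,y)=\rho(y)$. By stationarity this says that $\rho(0)\,d\p$ is invariant for the environment process. Differentiating at $s=0$ we get
\begin{equation}\label{adjoint}
\rho(y)\sum_h\omega_y(h)=\sum_h\rho(y-h)\,\omega_{y-h}(h).
\end{equation}
From \eqref{adjoint}, \eqref{ell}, \eqref{qcomp} and Lemma \ref{frozen} it follows that, for every $t\ge1$,
$$
\rho(0)\ge c\sum_zq_0(z)\rho(z)\ge\frac{c_1}t\sum_zg_t(z)\rho(z)=\frac{c_1}t\Big(1-\sum_z\Gamma_t(0,z)\Big).
$$
The last sum is $\prec t^{-\delta}$. Hence $\p(\rho(0)<c_1/(2t))\le ct^{-\delta p/2}$ for all $p$. So all negative moments of $\rho(0)$ are finite, with bounds depending only on their order and on $d,\alpha,\Lambda$.

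Let $\phi$ be a bounded function of $\omega$. By Proposition \ref{first},
$$
\qE_0\phi(S_{X_t}\omega)-\sum_yg_t(y)\,(\rho(0)\phi)\circ S_y\to0\quad\text{in }L^2(\p).
$$
The shifts are mixing and $\sup_yg_t(y)\to0$, so the sum converges in $L^2(\p)$ to $\E[\rho(0)\phi]$. Thus $\qE_0\phi(S_{X_t}\omega)$ converges to this constant boundedly and in probability. Integrating with respect to any invariant probability measure $\p'\ll\p$, we obtain $\int\phi\,d\p'=\E[\rho(0)\phi]$.
\end{proof}

\section{The optimal rate}

Our goal here is to replace $\delta$ by $\beta$ in Proposition \ref{first}. We begin by showing that $P_t$ inherits the bound \eqref{gD} from the frozen kernel. This controls the influence of a single site, and hence the fluctuations.

\begin{lemma}\label{reg}
We have $DP_t\prec\br t^{-1}Q_t$.
\end{lemma}

\begin{proof}
Call $\kappa\in(0,1]$ admissible if for all $t\ge0$ there is a decomposition
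$$
P_t=U_t+Y_t,\qquad DU_t\prec\br t^{-1}Q_t,\qquad Y_t\prec\br t^{\kappa-1}Q_t .
$$
In that case $DP_t\prec\br t^{\kappa-1}Q_t$, by \eqref{Drules}. The value $\kappa=1$ is admissible, with $U_t=0$. So it is enough to show that if $\kappa$ is admissible, then so is $(1-\delta)\kappa$.

Only $t\ge1$ has to be considered. Let $s=t^\kappa/2$, $U=U_{t-s}$ and $Y=Y_{t-s}$. Since $U\prec Q_t$, the columns of $U$ are almost surely bounded, and
$$
P_t=P_s(U+Y)=U+\int_0^sP_v\,LU\,dv+P_sY .
$$
We substitute $P_v=\bP_v\rho+\Gamma_v$. This gives $P_t=U'+Y'$, where
$$
U'=U+\int_0^s\bP_v\,\rho\,LU\,dv+\bP_s\,\rho\,Y,\qquad Y'=\int_0^s\Gamma_v\,LU\,dv+\Gamma_sY .
$$
By \eqref{Drules}, \eqref{gD} and Proposition \ref{first},
\begin{align*}
DU'&\prec\Big(1+\int_0^s\br v^{-1}dv+\br s^{-1}t^\kappa\Big)t^{-1}Q_t\prec t^{-1}Q_t,\\
Y'&\prec\Big(\int_0^s\br v^{-\delta}dv+\br s^{-\delta}t^\kappa\Big)t^{-1}Q_t\prec t^{(1-\delta)\kappa-1}Q_t .\qedhere
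\end{align*}
\end{proof}

For $t\ge1$ and $0\le s\le2t$ put $H_{s,t}=(P_s-\bP_s)\bP_{t/2}$.

\begin{lemma}\label{fluct}
We have $H_{s,t}-\E H_{s,t}\prec t^{-\beta}Q_t$.
\end{lemma}

\begin{proof}
For $v\le2t$ we have $P_v\bP_{t/2}=\bP_{t/2}+\int_0^vP_uL\bP_{t/2}\,du$. So \eqref{Drules}, \eqref{gD} and Lemma \ref{reg} give $D(P_v\bP_{t/2})\prec t^{-1}Q_t$.

Fix $x,y$ and let $Z=P_s\bP_{t/2}(x,y)$. A superscript $z$ indicates that $\omega_z$ has been resampled. We have $P_s^z-P_s=\int_0^sP_v^z(L^z-L)P_{s-v}\,dv$, and $L^z-L$ vanishes outside the row $z$. Therefore
$$
|Z^z-Z|\le2\int_0^sP_v^z(x,z)\,D(P_{s-v}\bP_{t/2})(z,y)\,dv\prec\frac1t\int_0^{2t}q_v(z-x)q_{2t}(y-z)\,dv .
$$
We have $\sum_zq_v(z)^2\le c\br v^{-d/\alpha}$. Hence, by \eqref{3P}, the last integrand has $\ell^2$ norm in $z$ at most $c\br v^{-d/(2\alpha)}q_t(y-x)$. Now \eqref{ES} and Minkowski's inequality give
$$
Z-\E Z\prec\frac1t\int_0^{2t}\br v^{-d/(2\alpha)}\,dv\;q_t(y-x)\prec t^{-\min\{1,d/(2\alpha)\}}q_t(y-x),
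$$
and the lemma follows from \eqref{beta}.
\end{proof}

It remains to estimate the mean of $H_{s,t}$. This is done together with the estimate of $\Gamma_t$.

\begin{theorem}\label{optimal}
We have $\Gamma_t\prec\br t^{-\beta}Q_t$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma_t\prec\br t^{-\lambda}Q_t$ for some $\lambda\in(0,\beta]$, and put $\mu=\min\{\lambda+\delta,\beta\}$. We will show that $\Gamma_t\prec\br t^{-\mu}Q_t$. By Proposition \ref{first}, finitely many such steps prove the theorem. Note that $\mu\le\theta\le1$.

We insert $P_{t/2}=\Gamma_{t/2}+\bP_{t/2}\rho$ in \eqref{step}. By Lemma \ref{gain}, $W_{s,t}\Gamma_{t/2}\prec t^{-\lambda-\delta}Q_t$. Moreover $W_{s,t}\bP_{t/2}=H_{s+t/2,t}-\bP_sH_{t/2,t}$. So Lemma \ref{fluct} gives, for $t\ge1$ and $0\le s\le t$,
\begin{equation}\label{key}
P_{t+s}-\bP_sP_t-\bar H_{s,t}\,\rho\prec t^{-\mu}Q_t,\qquad\text{where}\quad\bar H_{s,t}=\E H_{s+t/2,t}-\bP_s\E H_{t/2,t}.
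\end{equation}
The kernel $\bar H_{s,t}$ is not yet known to be small enough, but it is deterministic.

Let $f:\calA\to[-1,1]$ satisfy $\pi(f)=0$, and put $K_t^f(x,y)=\E[P_t(x,y)f(\omega_y)]$. We multiply the entry $(x,y)$ of \eqref{key} by $f(\omega_y)$ and take expectations. The term containing $\bar H_{s,t}$ disappears, because $\E[\rho(y)f(\omega_y)]=\pi(f)=0$. Thus
$$
K_{t+s}^f-\bP_sK_t^f\prec t^{-\mu}Q_t .
$$
The column sums of $K_t^f$ converge to $\pi(f)=0$. By Lemma \ref{sum},
\begin{equation}\label{annealed}
K_t^f\prec\br t^{-\mu}Q_t,\qquad\text{uniformly in }f .
\end{equation}

Now we take expectations in \eqref{duhamel}. Each function $F_\sigma^{z,y}$ is deterministic and has $\pi$-mean zero, so \eqref{annealed} applies to it after division by its supremum norm. Using \eqref{F1} and \eqref{conv1} we get, for $s\le2t$,
\begin{align*}
\E H_{s,t}(x,y)&=\int_0^s\sum_z\E\big[P_v(x,z)F_{s+t/2-v}^{z,y}(\omega_z)\big]\,dv\\
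&\prec\frac1t\int_0^{2t}\br v^{-\mu}\,Q_vQ_t(x,y)\,dv\prec t^{-\mu}Q_t(x,y).
\end{align*}
Hence $\bar H_{s,t}\prec t^{-\mu}Q_t$, and \eqref{key} becomes $P_{t+s}-\bP_sP_t\prec t^{-\mu}Q_t$. One more application of Lemma \ref{sum} gives $\Gamma_t\prec\br t^{-\mu}Q_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
The variable in \eqref{ratio} equals $\Gamma_t(x,y)/(\rho(y)g_t(y-x))$. So (ii) follows from Theorem \ref{optimal}, the bound $g_t\ge cq_t$ and the negative moments of $\rho$.

By Lemma \ref{reg} and \eqref{gD}, $\partial_t\Gamma_t=LP_t-\bL\bP_t\rho\prec\br t^{-1}Q_t$. Therefore, for $t\ge1$,
$$
\Gamma_t^*:=\sup_{t\le s\le t+1}|\Gamma_s|\le|\Gamma_t|+\int_t^{t+1}|\partial_s\Gamma_s|\,ds\prec t^{-\beta}Q_t .
$$
Bounding a maximum by the $\ell^p$ norm, with $p$ large, we obtain
$$
\max_{|x|,|y|\le(t+1)^K}\frac{\Gamma_t^*(x,y)}{\rho(y)q_t(y-x)}\prec t^{-\beta},\qquad
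\sup_y\Gamma_t^*(0,y)\prec t^{-\beta-d/\alpha}.
$$
For the second estimate we used $\sum_yq_t(y)^p\le ct^{-(p-1)d/\alpha}$. Markov's inequality and the Borel--Cantelli lemma, applied along integer $t$, give \eqref{as1} and \eqref{as2}.
\end{proof}

\section{Lower bounds for the error}

Each of the three terms in \eqref{beta} has its own source. The term $d/(2\alpha)$ comes from the fluctuations of spatial averages of $\rho$. The term $1$ comes from the environment near the starting point. The term $1/\alpha$ comes from the local drift of the time-reversed walk.

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Suppose that for a given $\p$ the left hand side of \eqref{ratio}, with $p=1$, decays with an exponent larger than $\beta$. We use (ii), the inequality $\|Y\|_4\le\|Y\|_1^{1/7}\|Y\|_8^{6/7}$, and $\rho\in L^4$. They show that for some $\lambda>\beta$
\begin{equation}\label{contra}
\|\Gamma_t(x,y)\|_2\le Ct^{-\lambda}q_t(y-x),\qquad t\ge1,\quad x,y\in\Zd .
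\end{equation}
In this proof the constants $C$ may depend on $\p$ and $\lambda$. We give one environment in which \eqref{contra} forces $\lambda\le\min\{1,d/(2\alpha)\}$, and for $\alpha>1$ another in which it forces $\lambda\le1/\alpha$. By \eqref{beta}, one of the two contradicts $\lambda>\beta$. Let $\xi_x$, $x\in\Zd$, be independent and uniformly distributed on $\{1,2\}$.

\smallskip
\textbf{Case 1.} $\omega_x(h)=\xi_x|h|^{-d-\alpha}$.

The measure $1/\xi_x$ is reversible. By (i), $\rho(x)=4/(3\xi_x)$, and so $L=\rho^{-1}\bL$. The variables $\rho(x)$ are independent and non-constant. By Lemma \ref{frozen},
$$
\Big\|\sum_y\Gamma_t(0,y)\Big\|_2=\Big\|\sum_yg_t(y)(1-\rho(y))\Big\|_2\ge ct^{-d/(2\alpha)}.
$$
Hence $\lambda\le d/(2\alpha)$. Next, $\partial_t\Gamma_t-L\Gamma_t=(L-\bL)\bP_t\rho$, and the entry $(0,0)$ of the right hand side is $(1-\rho(0))\partial_tg_t(0)$. If $\lambda>1$, we integrate this identity over $[t,\infty)$ and use \eqref{contra} and \eqref{Drules}. We get $g_t(0)\le Ct^{1-\lambda-d/\alpha}$, which contradicts Lemma \ref{frozen}. Hence $\lambda\le1$.

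\smallskip
\textbf{Case 2.} $\alpha>1$ and $\omega_x(h)=j(h)+\xi_x\one_{\{|h|=1\}}$.

Here $j$ is the jump kernel of the fractional power of the lattice Laplacian:
$$
\sum_hj(h)(1-\cos k\cdot h)=\Psi(k)^{\alpha/2},\qquad\Psi(k)=\sum_{i=1}^d2(1-\cos k_i).
$$
It is even and positive, and $j(h)\approx|h|^{-d-\alpha}$, see e.g.\ \cite[Section 2]{Sl}. So $\omega_x\in\calA$ for a suitable $\Lambda$. Suppose that $\lambda>1/\alpha$. We may also assume that $\lambda<1$. We have $\bP_t\rho L=LP_t-\Gamma_tL$. By Lemma \ref{reg} and \eqref{contra}, the entries of this kernel have $L^2$ norm at most $Ct^{-\lambda}Q_t$. On the other hand, by \eqref{adjoint},
$$
\bP_t\rho L(-x,0)=\sum_h\rho(-h)\,\omega_{-h}(h)\big(g_t(x-h)-g_t(x)\big).
$$
We multiply by $x$ and sum over $x$. Since $\sum_x|x|q_t(x)\le ct^{1/\alpha}$, the vector $\sum_hh\,\rho(-h)\omega_{-h}(h)$ has $L^2$ norm at most $Ct^{1/\alpha-\lambda}$. Letting $t\to\infty$ we get
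\begin{equation}\label{nodrift}
\sum_hh\,\rho(-h)\,\omega_{-h}(h)=0\quad\text{a.s.}
\end{equation}

The shifts form a unitary representation of $\Zd$ on $L^2(\p)$. By the spectral theorem, bounded functions of $k$ on the torus act on $L^2(\p)$. Put $\phi_1=\rho(0)$ and $\phi_2=\xi_0\rho(0)$. Then \eqref{adjoint} and \eqref{nodrift} become
$$
\Psi^{\alpha/2}\phi_1+\Psi\phi_2=0,\qquad\nabla(\Psi^{\alpha/2})\,\phi_1+\nabla\Psi\,\phi_2=0 .
$$
On the set $\{\nabla\Psi\ne0\}$ these equations read $\Psi^{\alpha/2-1}\phi_1+\phi_2=0$ and $\frac\alpha2\Psi^{\alpha/2-1}\phi_1+\phi_2=0$. Since $\alpha\ne2$, the spectral measures of $\phi_1$ and $\phi_2$ are carried by the finite set $\{\nabla\Psi=0\}$. The shifts are mixing, so their only eigenfunctions are the constants. Thus $\phi_1$ and $\phi_2$ are constant, and so is $\xi_0=\phi_2/\phi_1$. This contradiction shows that $\lambda\le1/\alpha$.
\end{proof}

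\end{document}
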